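# Permanent Trapping of Spiral Waves by a Small-World Region in an Excitable Medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that a region with small-world connections can trap a spiral wave. The effect was attributed to faster diffusion, set by the average path length. We prove that trapping occurs, and lasts for all time, in the same FitzHugh–Nagumo model with slow recovery and a large region. On a fine lattice the shortcuts act as a mean-field coupling, whose strength the path length does not determine. Above an explicit rewiring probability the region stays at rest and the spiral circles it forever, with probability tending to one. Below that probability the wave enters the region. The proof assumes no pre-existing spiral, and rests on a one-sided bound for the time derivative of the activator.

## I. INTRODUCTION

A spiral wave in an excitable medium can attach to an inhomogeneity and circle it indefinitely. In heart muscle this is anatomical reentry, classically described by the involute of Wiener and Rosenblueth [1]. Center-manifold and response-function theories of anchoring assume that a suitable spiral exists and that the inhomogeneity is weak [2,3]. Li and Scheel proved existence and stability for a curvature-driven curve whose attachment is imposed as a boundary condition. They noted the lack of rigorous results on spirals in excitable media [4]. Regions of fast propagation have also been found to sustain reentry [5].

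Wang, Lu, Jiang and Ouyang [6] built an inhomogeneity by Watts–Strogatz rewiring [7] of part of a lattice. In their simulations the spiral tip was trapped once the rewiring probability was large enough. They likened this to multiplying the local diffusion coefficient by $l^{-2}$, where $l$ is the normalized average path length. Later, Isele and Schöll approximated shortcuts on an excitable ring by a mean-field term [8]. Perturbation theory for diffusion on two-dimensional small worlds gave logarithmic corrections to the mean field [9].

Here we turn the observation of Ref. [6] into a theorem about the random network itself, with an explicit threshold. We know of no earlier proof that a permeable region holds a spiral forever in the FitzHugh–Nagumo system.

Section II gives the model and the results. Section III derives the effective medium and compares it with increased diffusion. Section IV proves trapping, and Sec. V discusses the scope of the results.

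## II. THE EFFECT OF THE SMALL-WORLD REGION

Take a square lattice of spacing $h$ in $Q=[-L,L]^2$, with no-flux boundaries. Let $\Omega$ be the central disc of radius $R$ and $\chi$ its indicator. Each edge in $\Omega$ is, with probability $p$, detached from one end and reattached to a uniformly random node of $\Omega$. In length units with $D_u=1$, the model of Ref. [6] is

$$\dot u_i=h^{-2}\sum_{j\sim i}(u_j-u_i)+f(u_i)-v_i,\qquad \dot v_i=\varepsilon(bu_i-v_i),\tag{1}$$

where $f(u)=u(1-u)(u-a)$. We assume

$$0<a<\tfrac12,\qquad \tfrac23(1-a^2)<b<(1+a)^2.\tag{2}$$

This includes the values $a=0.1$, $b=1$ used there. Let $h\to0$ with

$$\frac{4\pi p}{h^2\ln(1/h)}\to\gamma\in[0,\infty).\tag{3}$$

The effective medium is

$$u_t=-Au+f(u)-v+r,\quad v_t=\varepsilon(bu-v),\quad Au=-\Delta u+\gamma\chi(u-\bar u),\tag{4}$$

with no-flux boundaries. A bar denotes the mean over $\Omega$, and $r(x,t)$ is a small forcing.

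**Theorem 1.** *Fix $\varepsilon,R,L$, and let $u_0,Au_0,v_0$ be bounded. Let the lattice data be uniformly bounded and converge to $(u_0,v_0)$ in $L^2(Q)$. For every $\eta>0$ the following holds with probability tending to one. For all $t\ge0$, the solution of (1) is within $\eta$ in $L^2$ of a solution of (4) with data $(u_0,v_0)$ and $|r|+|r_t|\le\eta$.*

The front speed, the period and the threshold are

$$c=\frac{1-2a}{\sqrt2},\qquad T_0=\frac{2\pi R}{c},\qquad \gamma_*=\frac{(1-2a)(2-a)}9.\tag{5}$$

A point outside $\Omega$ *fires* when $u$ crosses a small fixed level on its way to the excited state; Sec. IV C makes this precise. We record all firings as one function $T(X)$ on the covering surface of $Q\setminus\Omega$, where the polar angle $\varphi$ runs over $\mathbb R$. The point one turn before $X$ is $X^-$. Put

$$\Theta_\pm=R\varphi\pm\Big[\sqrt{|x|^2-R^2}-R\arccos(R/|x|)\Big].\tag{6}$$

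The level curves of $\Theta_+$ are involutes of $\partial\Omega$.

**Theorem 2.** *Let $\gamma>\gamma_*$, $K\ge2$ and $\eta>0$. Let $\varepsilon$ be small enough, $\varepsilon R$ large enough, and $2R\le L\le KR$. There is an initial wave, with a straight front joining $\Omega$ to a side of $Q$, such that for every forcing with $|r|+|r_t|\le\varepsilon^2$:*

1. *At all times $|u|\le\eta$ in $\Omega$, except within $3\varepsilon^{-1/4}$ of its edge.*
2. *Every point outside $\Omega$ fires infinitely often. No other front arises: $u_t\le C\varepsilon$ at distance at least $\varepsilon^{-1/4}$ from the points that fired during the last $\varepsilon^{-1/4}$ time units.*
3. *After a transient of length $CR$, we have $|T(X)-T(X^-)-T_0|\le\eta T_0$, and the points that fire at any one time lie within $\eta R$ of a level curve of $\Theta_+$.*

Thus the front is a spiral that reaches the edge of $\Omega$ at all times. It has as many turns as we like, since $K$ is arbitrary. The constant $C$ does not depend on $\varepsilon$ or $R$.

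**Theorem 3.** *Let $\gamma<\gamma_*$ and $r=0$, and fix any depth. Start from rest, except that $u=1$ on a sufficiently large fixed disc adjacent to $\Omega$. If $\varepsilon$ and $1/R$ are small enough, $u$ later exceeds $1/2$ at that depth in $\Omega$.*

Restoring $D_u$, the value $\gamma_*$ corresponds to

$$\boxed{\,p_c=\frac{(1-2a)(2-a)}{36\pi}\,\frac{h^2}{D_u}\ln\frac{\sqrt{D_u}}{h}\,}\tag{7}$$

Theorems 1 and 2 together give the main result. **If $p/p_c$ tends to a finite limit greater than one, then in the setting of Theorem 2 the random network traps the spiral for all time, with probability tending to one.** Small bounded $L^2$ changes of the initial wave do not affect this. If the limit is less than one, the region is invaded.

## III. COMPARISON WITH INCREASED DIFFUSION

We first prove Theorem 1. The mechanism is the capacity effect known from perforated domains [10].

Let $M$ be the number of shortcuts and $\Gamma=\pi/\ln(1/h)$. By (3), $2M\Gamma/|\Omega|\to\gamma$ in probability. Condition on $M$. Up to an event of vanishing probability, the shortcuts $(x_k,x_k')$ are independent and their endpoints are more than $3\Gamma^2$ apart. Each deleted edge then has its own intact detour of three edges.

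Let $G_h$ and $G_h^0$ be the inverses of $1-(\text{Laplacian})$ on the rewired and regular lattices, acting on $L^2(Q)$ through cell averages. Let $G=(1+A)^{-1}$. We use the standard facts that $G_h^0\to(1-\Delta)^{-1}$, and that its kernel is positive with diagonal $\ln(1/h)/2\pi+O(1)$ on $\Omega$ [11]. The Dirichlet and Thomson principles read

$$\langle g,G_hg\rangle=\max_\phi\Big[2\langle g,\phi\rangle-\sum_{\rm links}(\nabla\phi)^2-\|\phi\|^2\Big]=\min_{{\rm div}J+w=g}\Big[\sum_{\rm links}J^2+\|w\|^2\Big].\tag{8}$$

Take $g$ smooth, $u=Gg$, and $\Delta_k=u(x_k)-u(x_k')$. The law of large numbers gives $\Gamma\sum\Delta_k^2\to\gamma\int_\Omega(u-\bar u)^2$.

*Lower bound.* Modify $u$ near each endpoint by a logarithmic cutoff between the radii $h$ and $\Gamma^2$, so that both ends of a shortcut take their mean value. A unit cutoff has energy $(2+o(1))\Gamma$. The added energy is therefore $\Gamma\sum\Delta_k^2+o(1)$, and the shortcuts carry none. Hence $\langle g,G_hg\rangle\ge\langle g,u\rangle-o(1)$ in probability.

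*Upper bound.* Send the current $j_k=\Gamma\Delta_k$ through shortcut $k$, at total cost $O(M\Gamma^2)\to0$. Put $\mu_k=j_k(\delta_{x_k}-\delta_{x_k'})$ and $\mu=\sum\mu_k$. Carry $g-\mu$ by the optimal flow of the regular lattice. By independence its expected cost is at most

$$\langle g-\mathbb E\mu,G_h^0(g-\mathbb E\mu)\rangle+(1+o(1))M\Gamma\,\mathbb E\Delta_1^2 .$$

Since $\mathbb E\mu\to\gamma\chi(u-\bar u)$, this tends to $\langle g,u\rangle$.

The flow on the $k$th deleted edge consists of at most $2|j_k|$ from $\mu_k$, plus a part independent of that edge, with mean square $O(h^2)$. Rerouting along the detours changes the flow by a vector of mean square norm $O(M\Gamma^2+Mh^2)\to0$.

The two bounds give $\langle g,G_hg\rangle\to\langle g,Gg\rangle$ in probability. By the detours, the rewired energy is at least a quarter of the regular one. The discrete Rellich theorem then makes the $G_h$ collectively compact, so $\|G_h-G\|\to0$ in probability. Writing $S(t)=e^{-t(1+A)}$, and $S_h$ for its lattice version, we obtain $\int_0^\infty\|S_h-S\|\,dt\to0$.

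*All times.* A large rectangle in the $(u,v)$ plane is invariant, so the lattice solution $u^h$ is uniformly bounded. For a history $w$, let $Vw$ solve the $v$ equation with datum $v_0$, and put $\mathcal N(w)=w+f(w)-Vw$. Define $w_0=u^h$ and

$$w_{k+1}(t)=S(t)u_0+\int_0^tS(t-s)\,\mathcal N(w_k)(s)\,ds .$$

Comparing Duhamel formulas gives $w_1-w_0\to0$ in $L^2$, uniformly in $t\ge 0$. Since $\|S(t)\|_{L^2\to L^\infty}\le C(1+t^{-1/2})e^{-t}$, we get $w_2-w_1\to0$ uniformly.

Both $w_1$ and $w_2$ are uniformly Hölder in time. By interpolation, $\mathcal N(w_2)-\mathcal N(w_1)\to0$ in a Hölder norm in time, and it vanishes at $t=0$. Analyticity of $S$ on $L^\infty$ then shows that $\partial_tw_2$ is bounded, and that $w_3-w_2$ and its time derivative tend to zero uniformly.

So $(w_3,Vw_3)$ solves (4) with $r=\mathcal N(w_2)-\mathcal N(w_3)$, and $|r|+|r_t|\to0$. This proves Theorem 1. ∎

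Now consider the path length. Divide $\Omega$ into cells of diameter $\eta R$. If $M\to\infty$, every two cells are joined by a shortcut with probability tending to one. Then $l\le C\eta$, so $l\to0$.

This happens on both sides of the threshold. It even happens for $1\ll M\ll\ln(1/h)$, where $\gamma=0$ and the region has no effect on bounded time intervals, although $l^{-2}\to\infty$. The rule $D=l^{-2}$ therefore fails on fine lattices. For $\gamma>0$ no other diffusion coefficient can replace it, because $A$ is nonlocal.

## IV. MECHANISM OF TRAPPING

### A. A one-sided bound behind the front

The difficulty lies in the wake. Near the edge of $\Omega$ the recovery variable is smaller than in the bulk, so a remnant of excitation might survive and start a new wave. We exclude this without following the wave back, by a one-sided bound in the spirit of Aronson and Bénilan [12]. Put

$$\alpha=\frac{b}{2(1+a)},\qquad z=u_t+\varepsilon(u-\alpha).$$

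Applying $\partial_t+\varepsilon$ to the first equation of (4) eliminates $v$:

$$z_t+Az-f'(u)z=-\varepsilon P(u)+r_t+\varepsilon r,\tag{9}$$

$$P(u)=bu-f(u)+(u-\alpha)f'(u)=\alpha a+u^2(1+a+3\alpha-2u).$$

By (2), $P\ge\alpha a$ for all $u$ up to a value greater than $1$, and $\alpha<(1+a)/2$. The maximum principle thus preserves $z<0$. Where $z<0$, the function $(u-\alpha)e^{\varepsilon t}$ decreases, so $u$ can rise only at a rate $O(\varepsilon)$.

### B. The front at the edge

On the scale of the front, $v$ is negligible and the edge is straight. With $y$ the signed distance along the outward normal $n$,

$$U_t=\Delta U-\gamma\mathbf 1_{y<0}U+f(U).\tag{10}$$

Points with $y\ge0$ are called *outside*. Let $F(u)=\int_0^uf$. Then $\gamma_*=\max 2F(u)/u^2$, attained at $u_*=2(1+a)/3<1$.

A stationary profile $\Phi(y)\in[0,1]$ joining $0$ to $1$ must satisfy

$$\Phi'^2=\gamma\Phi^2-2F(\Phi)\ \ (y<0),\qquad \Phi'^2=2F(1)-2F(\Phi)\ \ (y>0).\tag{11}$$

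For $\gamma>\gamma_*$ both right sides are positive on $(0,1)$, and they agree only at $\Phi(0)=\sqrt{2F(1)/\gamma}<1$. So $\Phi$ exists, is unique, and increases. Blocking of this type is known for scalar two-patch models [13].

In this subsection $0\le U\le\Phi$. We allow the edge to lie at infinity, with $\Phi\equiv1$ or $\Phi\equiv0$. Then translates of solutions have locally convergent subsequences. A solution is *entire* if it exists for all real $t$.

Fix $\theta>0$ small enough for Lemma 1, and so that $4\theta<\min(a,\Phi(0))$, $F(1-2\theta)>0$, $f'\le-a/2$ on $(-\infty,2\theta]$, and $P\ge\alpha a$ on $(-\infty,1+\theta]$.

We use three known facts about solutions of $U_t=\Delta U+f(U)$ with values in $[0,1]$ [14,15].

- **(F1)** There is $\ell_0$ such that, if $U(\cdot,0)\ge1-2\theta$ on $B(0,\ell_0)$, then $U\to1$ uniformly on $|x|\le c_1t$ for each $c_1<c$.
- **(F2)** If $c_2>c$ and $U(\cdot,0)\le\theta$ on $B(0,c_2\tau)$, then $U(0,\tau)\to0$ as $\tau\to\infty$, uniformly in $U$.
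- **(F3)** If $U\le a$ and $U\not\equiv a$, then $U\to0$ locally uniformly. This is the hair-trigger effect for $a-U$.

**Lemma 1.** *(a) Let $q=f'(\tilde u)$, where either $|\tilde u|\le2\theta$ or $|\tilde u-\Phi|\le2\theta$ throughout a backward space-time cube of size $N$. Suppose that $w\le m$ and $w_t-\Delta w+\gamma\mathbf 1_{y<0}w-qw\le-g$ there, with constants $m,g\ge0$. Then at the center of the top face,*
$$w\le C(m+g)e^{-\lambda N}-g/C$$
*for fixed $C,\lambda>0$. The cube may be cut off at a time when $w\le-g$.*

*(b) An entire solution with $U\le\theta$ at all outside points for $t\le0$ vanishes.*

*Proof.* (a) Let $\mathcal L=-\partial_y^2+\gamma\mathbf 1_{y<0}-f'(\Phi)$. Its essential spectrum is positive, and $\mathcal L\Phi'=\gamma\Phi(0)\delta_0$. Pairing this with a ground state shows that $\mathcal L$ is positive definite. Hence $\zeta=\mathcal L^{-1}1$ lies between two positive constants.

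For small $\theta$, $\zeta$ remains a strict supersolution when $f'(\Phi)$ is replaced by $q$. In the case $|\tilde u|\le2\theta$, take $\zeta=1$. In centered coordinates, compare $w$ with
$$\zeta\,\big[-g/C_1+C_2(m+g)e^{-\lambda N}(e^{-\lambda t}+\cosh\lambda x_1+\cosh\lambda x_2)\big],$$
for small $\lambda$ and large $C_1,C_2$. The same barrier works at a circular edge of large radius.

(b) For $\sigma\ge0$, $\Phi(y-\sigma)$ is a solution in $y<0$. Suppose it lies above $U$ there for $t\le 0$, and that $\Phi(-\sigma)>\theta$. By compactness and the strong maximum principle, the gap is bounded below on bounded ranges of $y$. Deeper, where $\Phi\le\theta$, the weak maximum principle applies. So $\sigma$ can be increased from $0$ until $\Phi(-\sigma)=\theta$. Then $U\le\theta$ everywhere, and (a) gives $U=0$. ∎

A *seed* is a disc of radius $\ell_0$, centered in $y\ge\ell_1$, on which $U\ge1-2\theta$. The large constant $\ell_1$ is fixed in the next proof. An outside point $x$ is *excited* if $U\ge\Phi-\theta$ on $B(x,\ell)$, where $\ell=\ell_0+\ell_1$. This disc then contains a seed.

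**Lemma 2.** *If there is a seed at bounded distance from $x_0$ at time $0$, then $\sup_{|x-x_0|\le c_1t}(\Phi-U)\to0$ for each $c_1<c$, uniformly in $U$.*

*Proof.* Over bounded times the influence of the edge vanishes with distance. By (F1), for large $\ell_1$, a seed produces seeds at all admissible centers within distance $1$ in a fixed time. Farther from the edge, (F1) allows long steps at any speed below $c$.

Chaining these steps shows that every limit of translates taken in $|x-x_0|\le c_1t$, $t\to\infty$, is an entire solution with $U\ge1-2\theta$ on $y\ge\ell_1$. It lies above the following stationary subsolution: zero for $y\le\ell_1$, then the arc of $\phi''+f(\phi)=0$ that rises to its maximum $1-2\theta$, then constant.

The solution starting from this subsolution increases to a stationary profile below $\Phi$ with limit $1$ at $+\infty$. That profile is $\Phi$, so the entire solution is $\Phi$. ∎

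Call $U$ *advancing with delay $s_0$* if
$$U(x+\xi,t+s)\ge U(x,t)\quad\text{whenever}\quad s\ge s_0,\ \ |\xi|\le cs/2,\ \ \xi\cdot n\ge0.$$
The shifted function is a supersolution, so this property persists forward in time.

**Lemma 3.** *Let $U$ be advancing with delay $s_0$, and let $U(x,0)=\theta$ at an outside point.*

*(a) If $U$ exists for $t\ge-1$, then $U\ge\Phi-\theta/2$ on $B(x,\ell)$ for all $t\ge W(s_0)$.*

*(b) If $U$ is entire, $c_2>c$ and $\tau\ge\tau(c_2,s_0)$, then $U(x',-\tau)>\theta$ at some outside point with $|x'-x|\le c_2\tau$.*

*Proof.* (a) Since $U$ is advancing, it converges to $U^+=\sup_tU$. This limit is stationary, depends only on $y$, and is nondecreasing. If $U^+\le a$, then (F3) gives $U\to0$, contradicting $U^+(x)\ge\theta$. So $U^+(+\infty)=1$, and $U$ exceeds $1-\theta$ on a seed at some finite time. This condition is open and the class of solutions is compact, so the time and distance are uniformly bounded. Apply Lemma 2.

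(b) Suppose not. Points at bounded depth can be shifted outside, and deeper ones have $\Phi\le\theta$. So a bounded time before $-\tau$, we have $U\le\theta$ on a full disc of radius $c_2\tau-O(1)$. Then (F2) gives $U(x,0)<\theta$. ∎

The next lemma keeps the front from widening over infinite time. It adapts the sliding method for transition fronts [16].

**Lemma 4.** *Let $U$ be entire. Suppose that, for some $W$, every outside point with $U(x,t)>\theta$ and $t\le0$ is excited at time $t+W$. Then $U$ is advancing with every positive delay.*

*Proof.* Let $m(s)$ be the supremum of $[U(x,t)-U(x+\xi,t+s)]_+$ over all $x$, all $t\le0$ and all admissible $\xi$. It is continuous in $s$.

By Lemma 1(b), a limit of translates with $t_k\le0$ either vanishes or exceeds $\theta$ at an outside point. In the second case Lemma 2 gives $U(x_k+\xi_k,t_k+s_k)\ge\Phi(x_k)-o(1)$ whenever $s_k\to\infty$. Thus $m(s)\to0$ as $s\to\infty$.

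If $m\not\equiv0$, choose $s_k\to s_*\in(0,\infty]$ with $0<m(s_k)\to0$. Translate to points where the difference exceeds $m(s_k)/2$. The limits $\hat U$ of $U$ and $\hat V$ of its shift are ordered and touch, so they coincide for $t\le0$.

We claim that $\hat U$ is $0$ or $\Phi$. For $s_*=\infty$ this was just shown. For finite $s_*$ we have $\hat U(x,t)=\hat U(x-j\xi,t-js_*)$ for all $j\ge1$. If $\hat U\ne0$, take an outside point where $\hat U>\theta$. Since $\hat U\le\Phi$, the points $x-j\xi$ cannot move into the region, so they are outside and become excited. Lemma 2 with $j\to\infty$ gives $\hat U=\Phi$.

Lemma 1(a) now applies to the difference on arbitrarily large cubes. It shows that the difference at the chosen points is at most $o(m(s_k))$, a contradiction. ∎

### C. Proof of Theorem 2

It suffices to treat any sequence with $\varepsilon\to0$ and $\varepsilon R\to\infty$. All $o(1)$ terms refer to this sequence and are uniform in space and time. Put $\Lambda=\varepsilon^{-1/4}$, $t_0=\varepsilon^{-1/8}$ and $y=|x|-R$. Solutions are continued across the sides of $Q$ by reflection.

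**The initial wave.** Let $U^*(x_2,y,t)$ solve (10) with data $1-2\theta$ on $\{x_2\le0,\ y\ge\ell_1\}$ and zero elsewhere. By Lemma 2 and comparison, it is advancing with some delay $s_0$. At time $t_0$ it equals $\Phi+o(1)$ for $x_2\le ct_0/2$, and $o(1)$ for $x_2\ge t_0$.

For $x_1>0$ let $u_0=U^*(x_2,y,t_0)$, with $y$ smoothly capped at $R/2$. Cut it off smoothly across $t_0<x_2<2t_0$, across $-t_0<y<-t_0/2$, and across the *back* $-2\varepsilon^{-3/4}<x_2<-\varepsilon^{-3/4}$. Set $u_0=0$ elsewhere.

Set $v_0=0$ within $4t_0$ of the segment $\varphi=0$. Elsewhere set $v_0=-Au_0+f(u_0)+\varepsilon u_0$, so that $z=-\varepsilon\alpha+r$ there at $t=0$. Then $v_0$ is bounded, and it is $o(1)$ except on the back.

An invariant rectangle bounds $u$ and $v$. Parabolic estimates then give $|\nabla u|+|z|\le C$ and $|\nabla z|\le C(1+t^{-1/2})$.

**Firing times.** Let $d$ be geodesic distance on the covering surface. For $\varphi\le0$, assign the fictitious past $T(X)=-d(X,\{\varphi=0\})/c$. For $\varphi>0$, call $X$ *armed* from time $\max(0,T(X^-)+T_0/8)$ on. Let $T(X)$ be the first armed time with $u\ge\theta$.

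With $x'$ the position of $X'$, define the distance to the front,
$$\delta(x,t)=\inf\{|x-x'|+t-T(X'):\ T(X')\le t\}.$$
For $t'\le t$ it obeys $\delta(x',t')\ge\delta(x,t)-|x-x'|-(t-t')$.

Fix $W\ge\max(1/c,W(s_0))$. Take it so large that, in Lemma 2, an excited point has $U\ge\Phi-\theta/2$ on its disc at all times at least $W$ later. A small constant $\kappa$ is fixed in Step 5. We prove the following on every interval $[0,t_1]$.

- **(H1)** $u\le\theta$ in $\Omega$ at depth greater than $3\Lambda$.
- **(H2)** $z\le-\kappa\varepsilon$ where $\delta\ge\Lambda$, and $u\le\Phi+\theta/2$ where $\delta\le\Lambda$.
- **(H3)** $X$ is excited for $T(X)+W\le t\le T(X)+\varepsilon^{-1/2}$.
- **(H4)** $\min(T,t_1)$ changes by at most $W$ over unit distance, and $T(X)-T(X^-)\ge T_0/2$ if $T(X)\le t_1$.

These hold for $t_1=0$; for the last inequality see Step 6. Assume them up to $t_1$. We extend them by one step of fixed length at most $1$, so short that $u$ and $z$ change by $o(\varepsilon)$ in it away from the initial front.

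**Step 1: the mean field is small.** By (H2) and the decrease of $(u-\alpha)e^{\varepsilon t}$, we have $u\le1+\theta$, so $P\ge\alpha a$. By (H1),
$$\frac12\frac d{dt}\int_\Omega\Big(\varepsilon u^2+\frac{v^2}b\Big)\le-\varepsilon\int_\Omega\Big(\frac a2u^2+\frac{v^2}b\Big)+\varepsilon\,o(R^2).$$
Hence $\int_\Omega v^2=o(R^2)$. The energy estimate for $u$ alone then gives $\int_\Omega u^2=o(R^2)$. So $\bar u=o(1)$, and by Gronwall's inequality this persists for bounded times after $t_1$.

Where $z>0$ in $\Omega$, (H2) gives $f'(u)\le-a/2$, except in a layer of bounded width. Integrating (9) over this set yields
$$\frac d{dt}\int_\Omega z_+\le-\frac a2\int_\Omega z_++CR(1+t^{-1/2}).$$
Thus $\bar z\le C/R=o(\varepsilon)$, and (9) becomes

$$z_t-\Delta z+\gamma\chi z-f'(u)z\le-\varepsilon\alpha a/2.\tag{12}$$

**Step 2: recovery.** *Let $t\le t_1$. If nothing within $3\Lambda$ of $x$ fires during $[t-T_0/16,t]$, then $u,v=o(1)$ on $B(x,\Lambda/2)$ at time $t$.*

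Let $x_0\in B(x,\Lambda)$. Put $t'=t-T_0/64$ if $t\ge T_0/32$, and $t'=0$ otherwise. In the second case $u_0=0$ and $v_0=o(1)$ on $B(x_0,\Lambda)$. In both cases (H2) gives, on $B(x_0,\Lambda)\times[t',t]$,
$$\kappa\le\psi:=-z/\varepsilon\le C/\varepsilon,\qquad u_t\le C\varepsilon,\qquad u\le\alpha+o(1).$$

Take $\rho=(e^{-\lambda|x-x_0|}-e^{-\lambda\Lambda})_+$ and $\phi=\rho u_+$. By (12), $\psi$ is a positive supersolution of the linearized equation. Testing it with $\phi^2/\psi$ gives

$$\mathcal E(\phi):=\int\big(|\nabla\phi|^2+\gamma\chi\phi^2\big)\ge\int f'(u)\phi^2-\int\phi^2\,\partial_t\ln\psi.\tag{13}$$

For $I=\int\rho^2(\varepsilon u^2+v^2/b)$, Eq. (4) gives
$$\frac{I'}{2\varepsilon}=-\mathcal E(\rho u)+\int|\nabla\rho|^2u^2+\int\rho^2\Big(uf(u)-\frac{v^2}b\Big)+o(1).$$

We have $f/u-\nu f'=(1-\nu)f/u-\nu u(1+a-2u)$, and $\alpha<(1+a)/2$. So for some $\nu<1$ close to $1$ and some $\mu>0$,
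$$uf(u)-\nu f'(u)u_+^2\le-\mu u^2\qquad\text{for }u\le\alpha+o(1).$$
Use $\mathcal E(\rho u)\ge\nu\mathcal E(\phi)$ and (13), and take $2\lambda^2\le\mu/2$. Then

$$I'+\varepsilon I+\frac{\varepsilon\mu}2\int\rho^2u^2\le2\varepsilon\nu\int\phi^2\,\partial_t\ln\psi+o(\varepsilon).\tag{14}$$

Multiply by $e^{-\varepsilon(t-s)}$ and integrate over $s\in[t',t]$. Integrate the logarithmic term by parts in time. Since $|\ln\psi|\le C\ln(1/\varepsilon)$ and $|u_s|\le2C\varepsilon-u_s$, it contributes $O(\varepsilon\ln(1/\varepsilon))$. Also $e^{-\varepsilon(t-t')}I(t')=o(1)$.

The gradient bound gives $u(x_0,s)^4\le C\int\rho^2u^2$. Hence
$$\varepsilon\int_{t'}^te^{-\varepsilon(t-s)}|u(x_0,s)|\,ds=o(1).$$
The $v$ equation now gives $v(x_0,t)=o(1)$, and $u_t\le C\varepsilon$ gives $u(x_0,t)\le o(1)$. Finally $u\ge-o(1)$ by comparison, because $v$ varies slowly and $f(u)\ge-au$ for $u<0$.

This extends (H1) and proves statement 1.

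**Step 3: limits near the front.** Let $t\le t_1$ and $\delta(x,t)\le2\varepsilon^{-1/2}$. By (H4), all firings within $3\varepsilon^{-1/2}$ of $x$ during $[t-T_0/4,t]$ lie on one sheet of the cover and occur after $t''=t-C\varepsilon^{-1/2}$. All nearby points of that sheet with $\varphi>0$ are armed by time $\max(t'',0)$.

Step 2 gives $u,v=o(1)$ on $B(x,\Lambda)$ at time $t''$. If $t''<0$, we use the initial data instead: $x$ is away from the back, where no point is yet armed, so $v_0=o(1)$ and $u_0\le\Phi$ nearby.

Since then $v$ has changed by $o(1)$. Outside $\{\delta\le\Lambda\}$, $u$ has risen by at most $o(1)$. So $v=o(1)$ and $u\le\Phi+\theta$ on $B(x,\Lambda)\times[t-\Lambda,t]$, for nonnegative times.

Translates about interior points of this cylinder therefore converge to solutions $U$ of (10), also at later times. If the times stay bounded, $U$ is a limit of translates of $U^*$. Otherwise $U$ is entire, $U\ge0$ because $f>0$ on the negative axis, and $U\le\Phi$ by Lemma 1(a).

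If moreover $\delta(x,t)=O(\Lambda)$, any nearby outside point with $u>\theta$ fired within the last $O(\Lambda)$ time units. Then (H3) supplies the hypothesis of Lemma 4, after a shift in time. In all such cases $U$ is advancing with delay $s_0$.

**Step 4: new firings.** Let $X$ fire during the new step. It is armed, so by (H4) nearby firings on earlier sheets precede $t_1-T_0/16$. If nothing within $3\Lambda$ on its own sheet had fired by $t_1$, Step 2 would keep $u=o(1)$ at $X$ for another unit of time.

So such a firing exists, and (H4) gives $\delta(x,t_1)=O(\Lambda)$. Step 3 applies, and shows that $X$ fires by crossing the level $\theta$. It also gives $u\le\Phi+o(1)$ wherever $\delta\le\Lambda$, which extends the second half of (H2).

To extend (H3) at a time $t\le T(X)+2W+1$, apply Lemma 3(a) to the limit taken at the firing. If $T(X)\le0$, apply Lemma 2 or 3(a) to $U^*$ instead. At later times, $X$ was excited at $t-W-1$ or lies in the initial plateau, and Lemma 2 applies.

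Points within distance $1$ of $X$ are armed and have $u>\theta$ at time $T(X)+W$. This extends the first half of (H4).

**Step 5: the bound on $z$.** Take $t\le t_1$ and $\Lambda/2\le\delta(x,t)\le2\Lambda$. On the backward cube of size $\Lambda/8$ we have $\delta\ge\Lambda/8$. Consider a limit $U$ about any point of this cube.

If $U>\theta$ at an outside point at a time $\le0$, that point fired a diverging time earlier. By (H3) it is excited throughout the past, so $U=\Phi$ by Lemma 2. Otherwise $U=0$ by Lemma 1(b). At bounded times the initial data give the same alternatives.

By continuity, one alternative holds throughout the part of the cube where $\Phi\ge\theta/2$. In the rest they differ by less than $\theta$. So Lemma 1(a) applies to (12). It gives $z\le-2\kappa\varepsilon$ at $(x,t)$, for a small $\kappa$ independent of the induction.

For small $\kappa$, (12) also makes $z+2\kappa\varepsilon$ a subsolution, negative at $t=0$ where $\delta\ge\Lambda/2$. Every point with $\delta>2\Lambda$ has a backward neighborhood inside $\{\delta\ge\Lambda/2\}$. The maximum principle thus gives $z\le-2\kappa\varepsilon$ on this whole set. The margin extends the first half of (H2) by one step.

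**Step 6: the shape of the front.** Fix $c_1<c<c_2$ and a large $\tau$. Apply Lemmas 2 and 3 to the limit at a firing of $X$ at time $T\ge0$. Every point within $c_1\tau$ of $X$ fires by $T+\tau$. If $T\ge\tau$, some point within $c_2\tau$ has fired by $T-\tau$. Firings in $[0,\tau]$ lie within $O(t_0)$ of the initial front.

Let $E(s)=\{T\le s\}$. Chain these statements and let $c_1,c_2\to c$. Up to the end of the new step we obtain Huygens' principle,

$$c\,[T(X)-s]=d(X,E(s))+o(R)\qquad(0\le s\le T(X)\le s+CR).\tag{15}$$

For $s=0$ this gives $cT=\Psi+o(R)$, where $\Psi$ is the signed distance to $\varphi=0$. A path between two successive copies of that segment has length at least $2\pi R$. So $\Psi(X)-\Psi(X^-)\ge2\pi R$, which gives (H4) during the transient.

For later times, note that $X'\in E(s)$ implies $X'^-\in E(s)$. Hence, if $d(X,E(s))$ exceeds a large multiple of $KR$, the angle of $X$ exceeds every angle in $E(s)$ by at least $\pi$. The geodesic from $X'\in E(s)$ to $X$ then consists of a tangent, an arc of $\partial\Omega$ and another tangent. Its length is $\Theta_+(X)-\Theta_-(X')$, so
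$$d(X,E(s))=\Theta_+(X)-\sup_{E(s)}\Theta_-.$$

Take $s=T(X)-CR$ with $C$ large. By (15), all points that fire at the same time have the same $\Theta_+$ up to $o(R)$. Since $\Theta_+(X)-\Theta_+(X^-)=2\pi R$, we also get $T(X)-T(X^-)=T_0+o(T_0)$.

This extends (H4), closes the induction, and proves statement 3. Statement 2 follows from (H2) and (H4). ∎

### D. Proof of Theorem 3

On bounded times the solution converges to a solution of (10) with values in $[0,1]$ that contains a seed. The motion of seeds in Lemma 2 did not use $\gamma>\gamma_*$. So $\liminf_{t\to\infty}U\ge V(y)$, where $V$ is the stationary limit of the subsolution used there. It is nondecreasing, and $V(+\infty)=1$.

If $V(-\infty)=0$, then (11) holds for $V$. This gives $\gamma V(0)^2=2F(1)>\gamma_*u_*^2$, so $V(0)>u_*$. Where $V=u_*$ we would have $V'^2=(\gamma-\gamma_*)u_*^2<0$, which is impossible.

The middle zero of $f(u)-\gamma u$ is a center of the stationary equation, so it cannot be a limit either. Hence $V(-\infty)$ is the largest zero, which exceeds $1/2$. ∎

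## V. DISCUSSION

The trapping proved here has two causes. The shortcuts tie each point of the region to its resting interior, and for $\gamma>\gamma_*$ this load stops the front at the edge. Equation (9) then forces the wake to recover, including the layer along the edge, before the front returns. Because the argument tolerates a persistent forcing, it carries over to the random network for all time.

The results are asymptotic. We first take $\varepsilon$ small and $R$ large compared with $1/\varepsilon$, and then refine the lattice with $\gamma$ fixed. They do not cover the small square regions and fixed $p$ simulated in Ref. [6], and they do not contradict the fit reported there. Our wave starts in contact with the region, so capture of a distant tip is not proved. The value $p_c$ is sharp for the region to act as an unexcited core. Whether a spiral can remain near an invaded region below $p_c$ is left open.

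## References

1. N. Wiener and A. Rosenblueth, Arch. Inst. Cardiol. Mex. **16**, 205 (1946).
2. V. G. LeBlanc and C. Wulff, J. Nonlinear Sci. **10**, 569 (2000); P. Boily, V. G. LeBlanc and E. T. Matsui, arXiv:math/0512511.
3. V. N. Biktashev, D. Barkley and I. V. Biktasheva, Phys. Rev. Lett. **104**, 058302 (2010).
4. N. Li and A. Scheel, arXiv:2312.07809.
5. V. Zykov, A. Krekhov and E. Bodenschatz, Proc. Natl. Acad. Sci. USA **114**, 1281 (2017).
6. X. Wang, Y. Lu, M. Jiang and Q. Ouyang, arXiv:nlin/0312064.
7. D. J. Watts and S. H. Strogatz, Nature **393**, 440 (1998).
8. T. Isele and E. Schöll, arXiv:1408.5731.
9. M. B. Hastings, arXiv:cond-mat/0407374; B. Kozma, M. B. Hastings and G. Korniss, arXiv:0704.2564.
10. D. Cioranescu and F. Murat, in *Topics in the Mathematical Modelling of Composite Materials* (Birkhäuser, 1997).
11. G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010).
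12. D. G. Aronson and Ph. Bénilan, C. R. Acad. Sci. Paris **288**, 103 (1979).
13. F. Hamel, F. Lutscher and M. Zhang, arXiv:2112.11791.
14. D. G. Aronson and H. F. Weinberger, Adv. Math. **30**, 33 (1978).
15. F. Hamel, Adv. Math. **289**, 279 (2016), arXiv:1302.4817.
16. H. Berestycki and F. Hamel, Comm. Pure Appl. Math. **65**, 592 (2012); H. Guo and F. Hamel, J. Elliptic Parabol. Equ. **2**, 145 (2016).
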